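\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\HC}{\mathscr{H}\!\mathscr{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Rep}{Rep}
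\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Adm}{\mathbf{Adm}}

\title{Moduli of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that families of admissible $(\g,K)$-modules form an algebraic stack, for every finite-dimensional Lie algebra $\g$ and every reductive group $K$. We deduce that the simple modules with a given $K$-character are parametrized by a countable intersection of open subsets of a quasi-projective scheme. We also prove formal GAGA for admissible modules and construct their Quot schemes.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the following moduli problem for infinite-dimensional representations. Let $k$ be an algebraically closed field of characteristic zero, and let $(\g,K)$ be a Harish-Chandra pair with $\g$ finite-dimensional and $K$ reductive. We do not assume that $\g$ is reductive or that the pair is symmetric. A \emph{family of Harish-Chandra modules} over a commutative $k$-algebra $R$ is a $(\g\otimes R,K)$-module $M$ such that
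\begin{itemize}
\item $M$ is finitely presented over $U(\g)\otimes R$, and
\item for every irreducible representation $V_\sigma$ of $K$, the $R$-module $M_\sigma:=\Hom_K(V_\sigma,M)$ is locally free of finite rank.
\end{itemize}
We write $\HC$ for the stack of these families. The function $\sigma\mapsto\operatorname{rk}M_\sigma$ is the \emph{character} of $M$. Given a function $h\colon\Irr(K)\to\mathbb N$ and a finite set $S\subseteq\Irr(K)$, let $\HC_{h,S}$ consist of the families of character $h$ that are generated by their $K$-types in $S$. Our main result is as follows.

\begin{thmx}\label{thm:A}
The stack $\HC$ is algebraic, locally of finite type, and has affine diagonal. It is the union of the open substacks $\HC_{h,S}$, and
\[\textstyle\HC_{h,S}\cong\bigl[Q\big/\prod_{\sigma\in S}\GL_{h(\sigma)}\bigr]\]
for a scheme $Q$ that is projective over an affine scheme of finite type.
\end{thmx}

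We prove this for the more general pairs of Definition~\ref{def:pair}, which live over a noetherian base. They include Lie superalgebras, differential operators on smooth affine $K$-varieties, and families of Lie algebras such as the contraction of a symmetric pair to its Cartan motion pair.

\medskip
\noindent\textbf{Background.}
Harish-Chandra modules usually come with continuous parameters. The principal series is the basic example, and Mathieu's coherent families of weight modules \cite{Mat} are another. Holomorphic families were studied in general by van der Noort \cite{vdN}. Algebraic families were introduced by Bernstein, Higson and Subag \cite{BHS}, who gave classification results for a family of pairs attached to $\mathrm{SL}_2$. One is led to ask whether all families are pulled back from one algebraic moduli object. As far as we know, this has not been settled before. The question is of particular interest for non-symmetric pairs, as studied by Penkov and Zuckerman \cite{PZ}, where the Langlands classification is not available.

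It is classical that a simple module is determined by any one of its non-zero multiplicity spaces, viewed as a finite-dimensional module over an auxiliary algebra \cite{LM}. This does not answer the question. The module induced from a multiplicity space need not vary flatly with it, and fixing the character imposes infinitely many conditions.

For commutative algebras the analogous problem is solved by the multigraded Hilbert scheme \cite{HS} and the invariant Hilbert and Quot schemes \cite{AB,Jan}; see also \cite{SS} for stacks with good moduli spaces. The closest noncommutative results are due to Artin and Zhang \cite{AZ}. They construct projective Quot schemes for strongly noetherian, locally finite graded algebras. For an abelian category satisfying certain finiteness and completeness axioms, they show that the Quot functor of a noetherian object is an algebraic space locally of finite type. Their graded theorem does not apply here, since $U(\g)$ has infinite $K$-multiplicities and $K$ need not be abelian. Their abstract theorem does not give quasi-compactness.

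\medskip
\noindent\textbf{This paper.}
The main step is to show that finitely many $K$-types control all the others. Call a module \emph{admissible} if it is finitely generated and all its multiplicity spaces are finite over the base ring.

\begin{thmx}\label{thm:B}
Let $E$ be an admissible module over a noetherian ring $R_0$, and let $h\colon\Irr(K)\to\mathbb N$ be a function. Then the functor $\Quot_{E,h}$ of quotients of $E$ whose multiplicity spaces are locally free of ranks $h(\sigma)$ is represented by a projective $R_0$-scheme.
\end{thmx}

The proof embeds this functor in a finite product of Grassmannians, as in \cite{HS}. The finite set of $K$-types is found by a compactness argument with constructible sets, adapted from the graded case in \cite{AZ}. The required constructibility comes from generic freeness for filtered algebras, which goes back to Duflo \cite{Duf}.

For simple modules we obtain a moduli scheme.

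\begin{thmx}\label{thm:C}
Let $h\colon\Irr(K)\to\mathbb N$ be non-zero. There is an open substack of $\HC$ that contains every simple module of character $h$ over an algebraically closed field, and that is a $\mathbb G_m$-gerbe over a quasi-projective scheme $X$. The simple modules of character $h$ correspond exactly to the geometric points of a countable intersection of open subsets of $X$.
\end{thmx}

Example~\ref{ex:sl2} shows the limits of these statements. Already for $\mathfrak{sl}_2$, the stack of all modules of a given character is not quasi-compact, and the simple locus is not constructible.

\section*{Conventions and notation}
The field $k$ is algebraically closed of characteristic zero. The reductive group $K$ may be disconnected, and $\kk$ is its Lie algebra. We fix a representative $V_\sigma$ of each element $\sigma$ of the countable set $\Irr(K)$. All actions of $K$ are rational, so that a $K$-module decomposes as $M=\bigoplus_\sigma V_\sigma\otimes M_\sigma$.

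We fix a commutative noetherian $k$-algebra $\Lambda$, and all schemes and stacks are over $\Lambda$. In the introduction $\Lambda=k$. The letter $R$ denotes a commutative $\Lambda$-algebra with trivial $K$-action, and a subscript $R$ denotes base change. The Grassmannian $\Grass(F,n)$ parametrizes locally free quotients of $F$ of rank $n$.

\section{Harish-Chandra pairs}\label{sec:pairs}

\begin{definition}\label{def:pair}
A \emph{pair} $(A,K)$ over $\Lambda$ consists of an associative $\Lambda$-algebra $A$, an action of $K$ on $A$ by $\Lambda$-algebra automorphisms, and an equivariant Lie algebra map $\mu\colon\kk\to A$ such that $x\in\kk$ acts on $A$ as $[\mu(x),-]$. We require that $A$ has an exhaustive $K$-stable algebra filtration $F_0A\subseteq F_1A\subseteq\cdots$ by $\Lambda$-submodules, such that $\gr A$ is a finite module over a central, graded, $K$-stable, finitely generated $\Lambda$-subalgebra $C$.
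\end{definition}

By the Poincar\'e--Birkhoff--Witt theorem, $A=U(\g)$ is an example. We fix a pair for the rest of the paper.

A \emph{module over $R$} is a left $A_R$-module $M$ with an $R$-linear action of $K$, such that $g(am)=g(a)g(m)$ and such that $\kk$ acts through $\mu$. Modules over schemes are defined by gluing. Families, admissible modules and the stacks $\HC$ and $\HC_{h,S}$ are defined as in the introduction, with $A$ in place of $U(\g)$. We say that $M$ is \emph{generated in $S$} if $\bigoplus_{\sigma\in S}V_\sigma\otimes M_\sigma$ generates it. The following standard facts will be used throughout.
\begin{enumerate}
\item The functor $M\mapsto M_\sigma$ is exact and commutes with base change.
\item Put $P_\sigma=A\otimes_{U(\kk)}V_\sigma$. Then $\Hom(P_{\sigma,R},M)=M_\sigma$ for every module $M$ over $R$. In particular, $P_{\sigma,R}$ is projective.
\item If $R$ is noetherian, then $A_R$ is left noetherian, since its associated graded ring is finite over $C_R$.
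\item The $\Lambda$-algebra $A^K$ is finitely generated, and every isotypic component of $A$ is a finite $A^K$-module on each side. Indeed, Hilbert's finiteness theorem says that $C^K$ is finitely generated and that each isotypic component of $\gr A$ is finite over $C^K$. Isotypic components commute with $\gr$, so homogeneous generators lift to generators.
\end{enumerate}

\begin{lemma}\label{lem:adm}
Let $M$ be a module over $R$ that is generated in a finite set $S$. If $M_\sigma$ is a finite $R$-module for all $\sigma\in S$, then $M$ is admissible.
\end{lemma}
\begin{proof}
The $R$-module $N=\bigoplus_{\sigma\in S}V_\sigma\otimes M_\sigma$ is finite, so $M$ is finitely generated. Moreover, $N$ is stable under $A^K$. Fix $\tau\in\Irr(K)$. Only finitely many $\rho$ have the property that $V_\tau$ occurs in $V_\rho\otimes V_\sigma$ for some $\sigma\in S$. Let $A'\subseteq A$ be the sum of the corresponding isotypic components. Then $M_\tau=(A'N)_\tau$. By (4) we can write $A'=\sum_{i=1}^na_iA^K$, so $A'N=\sum_ia_iN$ is a finite $R$-module. Hence so is $M_\tau$.
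\end{proof}

We now construct a module of which all families generated in $S$ are quotients. Put
\[\textstyle P_S=\bigoplus_{\sigma\in S}P_\sigma,\qquad B_S=\End(P_S)^{\mathrm{op}},\]
and let $e_\sigma\in B_S$ be the projection onto $P_\sigma$. By (2), the sum $\bigoplus_{\sigma\in S}M_\sigma$ is a left $B_S$-module for every module $M$.

Elements of $A^K$ commute with $\mu(\kk)$, so right multiplication gives a homomorphism $A^K\to B_S$. As a left $A^K$-module, $B_S$ is a quotient of
\[\textstyle\bigoplus_{\sigma,\tau\in S}(V_\sigma^*\otimes A\otimes V_\tau)^K,\]
which is finite by (4). Thus $B_S$ is a finitely generated $\Lambda$-algebra.

Given $d\colon S\to\mathbb N$, consider the $B_S\otimes_\Lambda R$-module structures on $\bigoplus_{\sigma\in S}R^{d(\sigma)}$ in which the $e_\sigma$ act as the coordinate projections. They are the $R$-points of an affine $\Lambda$-scheme $\Rep_{S,d}$ of finite type. Let $N$ be the universal such module and put
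\[I=P_S\otimes_{B_S}N.\]
This is a module over $\Rep_{S,d}$ that is generated in $S$. Since $\bigoplus_{\sigma\in S}(P_S)_\sigma=B_S$, we have $\bigoplus_{\sigma\in S}I_\sigma=N$. By Lemma~\ref{lem:adm}, the module $I$ is admissible.

\begin{lemma}\label{lem:frame}
The following data over $R$ are equivalent, compatibly with base change.
\begin{enumerate}
\item[(a)] A module $M$ generated in $S$, with an isomorphism $R^{d(\sigma)}\cong M_\sigma$ for each $\sigma\in S$.
\item[(b)] A point of $\Rep_{S,d}(R)$, with a quotient $I_R\to M$ that is bijective on the multiplicity spaces indexed by $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given (a), the $B_S$-module $\bigoplus_{\sigma\in S}M_\sigma$ with its basis is a point of $\Rep_{S,d}(R)$. The evaluation map
\[\textstyle I_R=P_S\otimes_{B_S}\bigoplus_{\sigma\in S}M_\sigma\longrightarrow M\]
is bijective on the multiplicity spaces indexed by $S$. It is therefore surjective. Given (b), the module $M$ is generated in $S$ and inherits bases from $N_R$. The two constructions are inverse to each other.
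\end{proof}

\section{Generic freeness}\label{sec:generic}
Let $M$ be an admissible module over a scheme $Y$. Its \emph{character at $y\in Y$} is the function $\sigma\mapsto\dim_{\kappa(y)}M_\sigma\otimes\kappa(y)$.

\begin{proposition}\label{prop:constr}
Let $M$ be an admissible module over a noetherian scheme $Y$. Then $M$ has only finitely many characters, and each of them is attained on a constructible subset of $Y$.
\end{proposition}
\begin{proof}
By noetherian induction it is enough to show that the character is constant on a non-empty open set when $Y=\Spec(R)$ is integral. Let $M^0\subseteq M$ be a finite $R$-submodule that generates $M$, and filter $M$ by $F_iA\cdot M^0$. Then $\gr M$ is a finite module over the finitely generated commutative $R$-algebra $C_R$. By Grothendieck's generic freeness lemma \cite[6.9.2]{EGA}, there is a non-zero $f\in R$ such that $(\gr M)_f$ is free over $R_f$.

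Its graded pieces are then projective, so the filtration of $M_f$ splits and $M_f$ is projective over $R_f$. Each $(M_\sigma)_f$ is a finite direct summand of $M_f$. It therefore has constant rank on the connected scheme $\Spec(R_f)$.
\end{proof}

\begin{corollary}\label{cor:locconst}
The character of a family over any ring $R$ is locally constant on $\Spec(R)$.
\end{corollary}
\begin{proof}
Let the family $M$ be generated in the finite set $S$. After localizing, we may assume that $M_\sigma$ is free for $\sigma\in S$. Lemma~\ref{lem:frame} gives a surjection $I_R\to M$. Its kernel is finitely generated, since $M$ is finitely presented. The kernel is therefore generated by the images of finitely many equivariant maps $V_\tau\to I_R$.

These maps are elements of the modules $(I_\tau)_R$, so they are defined over a finitely generated $\OO(\Rep_{S,d})$-subalgebra of $R$. Hence $M$ is the base change of an admissible module over a noetherian ring. By Proposition~\ref{prop:constr} it has finitely many characters. Finitely many $K$-types suffice to tell these apart, and the rank of each $M_\sigma$ is locally constant.
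\end{proof}

\section{Formal GAGA for admissible modules}\label{sec:gaga}
Write $\Adm(R)$ for the category of admissible modules over $R$. The next result is a noncommutative counterpart of formal GAGA for good moduli spaces \cite{GZB,SS}. As in \cite{SS}, we first algebraize the invariants of Hom-modules and then apply Nakayama's lemma. No flatness is assumed.

\begin{theorem}\label{thm:gaga}
Let $R$ be noetherian and complete with respect to an ideal $\mathfrak a$. Then the functor
\[\textstyle\Adm(R)\longrightarrow\varprojlim_n\Adm(R/\mathfrak a^{n+1})\]
is an equivalence. It identifies families with compatible systems of families.
\end{theorem}
\begin{proof}
Let $(M^n)$ be a compatible system. For each $\sigma$, the limit $M_\sigma=\varprojlim_nM^n_\sigma$ is a finite $R$-module with $M_\sigma/\mathfrak a^{n+1}M_\sigma=M^n_\sigma$. Put
\[\textstyle M=\bigoplus_\sigma V_\sigma\otimes M_\sigma\subseteq\varprojlim_nM^n.\]
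An element $a\in A$ lies in a finite-dimensional $K$-submodule $W\subseteq A$. It maps $V_\sigma\otimes M^n_\sigma$ into the sum of the isotypic components whose types occur in $W\otimes V_\sigma$. This finite set of types does not depend on $n$. Hence $M$ is stable under $A$, and it is a module over $R$ with $M/\mathfrak a^{n+1}M=M^n$.

Let $M^0$ be generated in the finite set $S$, and let $M'\subseteq M$ be the submodule generated by the types in $S$. For every $\tau$ we have $M'_\tau+\mathfrak aM_\tau=M_\tau$. Nakayama's lemma gives $M'_\tau=M_\tau$. Thus $M=M'$ is admissible.

This construction is functorial. It recovers every admissible module from its reductions, because finite $R$-modules are complete. This proves the equivalence. Finally, $M$ is finitely presented by (3), and $M_\sigma$ is locally free if and only if every $M^n_\sigma$ is, by the local criterion for flatness.
\end{proof}

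\begin{remark}
Reductivity of $K$ cannot be dropped. Let $K=\mathbb G_a$ and $\g=\kk$, so that a module is given by a locally nilpotent operator. Multiplication by $t$ on the rings $k[t]/(t^{n+1})$ gives a compatible system of modules of rank one. It does not come from a module that is finite over $k[[t]]$.
\end{remark}

\section{The Quot functor is a projective scheme}\label{sec:quot}
In this section we prove Theorem~\ref{thm:B}. Fix an admissible module $E$ over a noetherian ring $R_0$, and a function $h\colon\Irr(K)\to\mathbb N$. For an $R_0$-algebra $R$, the set $\Quot_{E,h}(R)$ consists of the quotient modules $E_R\to M$ such that every $M_\sigma$ is locally free of rank $h(\sigma)$. We do not assume that $M$ is finitely presented.

For a finite set $D\subseteq\Irr(K)$, consider the projective $R_0$-scheme
\[\textstyle Y_D=\prod_{\sigma\in D}\Grass\bigl(E_\sigma,h(\sigma)\bigr).\]
Let $J_\sigma\subseteq E_\sigma\otimes\OO_{Y_D}$ be the kernel of the universal quotient. Define $N^D$ as the quotient of $E\otimes\OO_{Y_D}$ by the submodule generated by the $V_\sigma\otimes J_\sigma$ for $\sigma\in D$.

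The module $N^D$ is admissible, and its formation commutes with base change. For $\sigma\in D$, the sheaf $N^D_\sigma$ is a quotient of the universal quotient bundle. The character of $N^D$ is therefore at most $h$ on $D$. Let $Z_D\subseteq Y_D$ be the set of points where this character agrees with $h$ on $D$ but is not equal to $h$.

\begin{lemma}\label{lem:compatible}
If $D\subseteq D'$, then the projection $Y_{D'}\to Y_D$ maps $Z_{D'}$ into $Z_D$.
\end{lemma}
\begin{proof}
Work over the residue field of a point of $Z_{D'}$. There is a surjection $q\colon N^D\to N^{D'}$. For $\sigma\in D$ it gives
\[h(\sigma)\ge\dim N^D_\sigma\ge\dim N^{D'}_\sigma=h(\sigma).\]
So the character of $N^D$ agrees with $h$ on $D$.

Suppose that it were equal to $h$. Then $q_\sigma$ would be bijective for all $\sigma\in D'$, so each $J_\sigma$ with $\sigma\in D'$ would map to zero in $N^D_\sigma$. Thus $q$ would be an isomorphism and $N^{D'}$ would have character $h$. This contradicts the definition of $Z_{D'}$.
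\end{proof}

\begin{proposition}\label{prop:finite}
The set $Z_D$ is empty for all sufficiently large $D$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:compatible} it is enough to find one $D$ for which $Z_D$ is empty. Assume that there is none.

Each $Z_D$ is constructible by Proposition~\ref{prop:constr}. It is therefore compact and Hausdorff in the constructible topology, and the projections are continuous for this topology \cite[Tag 08YF]{Stacks}. A cofiltered limit of non-empty compact Hausdorff spaces is non-empty. We can thus choose compatible points $y_D\in Z_D$. Let $L$ be the colimit of their residue fields.

The kernels of the maps $E_L\to N^D_L$ form a directed system of submodules of $E_L$. This module is noetherian by (3), so the system has a largest member, attained at some $D_0$. For every $D\supseteq D_0$ we then have $N^{D_0}_L=N^D_L$, and the character of this module agrees with $h$ on $D$. Hence $N^{D_0}_L$ has character $h$. This contradicts $y_{D_0}\in Z_{D_0}$.
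\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $D$ with $Z_D=\emptyset$. Let $Q\subseteq Y_D$ be the closed subscheme defined by the sum of Fitting ideals
\[\textstyle\sum_{\tau\in\Irr(K)}\Fitt_{h(\tau)-1}(N^D_\tau),\]
where $\Fitt_{-1}=0$. We show that $Q$ represents $\Quot_{E,h}$. We use that Fitting ideals commute with base change, and that a finite module is locally free of rank $r$ if and only if its ideal $\Fitt_{r-1}$ is zero and its ideal $\Fitt_r$ is the unit ideal \cite[Tag 07ZD]{Stacks}.

At a point of $Q$, the character of $N^D$ is at least $h$. It therefore agrees with $h$ on $D$, and it equals $h$ because $Z_D$ is empty. So $\Fitt_{h(\tau)}(N^D_\tau)$ is the unit ideal on $Q$, and $N^D_\tau|_Q$ is locally free of rank $h(\tau)$ for every $\tau$. This defines a map $Q\to\Quot_{E,h}$.

For $\sigma\in D$, the universal quotient bundle surjects onto $N^D_\sigma|_Q$. Both have rank $h(\sigma)$, so they are equal. A point of $Q$ can thus be read off from the quotient of $E$ that it defines, and the map is injective.

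Conversely, let $M\in\Quot_{E,h}(R)$. The quotients $M_\sigma$ for $\sigma\in D$ define a morphism $\Spec(R)\to Y_D$, and there is a surjection $q\colon N^D_R\to M$. At every point of $\Spec(R)$ the character of $N^D_R$ is at least $h$, so it equals $h$ as before. Each $q_\tau$ splits, because $M_\tau$ is projective. Its kernel is therefore a finite $R$-module all of whose fibers vanish, and so it is zero. Hence $N^D_R=M$. The Fitting ideals defining $Q$ then vanish on $\Spec(R)$, and the morphism factors through $Q$.
\end{proof}

\begin{remark}\label{rem:fp}
Every element of $\Quot_{E,h}(R)$ is pulled back from the noetherian scheme $Q$. It is therefore finitely presented, so it is a family. The proof also shows that $\bigotimes_{\tau\in D}\det M_\tau$ is very ample on $Q$ relative to $R_0$.
\end{remark}

\section{The stack of Harish-Chandra modules is algebraic}\label{sec:main}

\begin{lemma}\label{lem:stack}
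The fibered category $\HC$ is a stack for the fpqc topology.
\end{lemma}
\begin{proof}
Modules descend together with the actions of $A$ and $K$, and finite local freeness of $M_\sigma$ descends as well. Let $R\to R'$ be faithfully flat. If $M_{R'}$ is finitely generated, then it is generated by finitely many elements of $M$, and these generate $M$. Applying the same argument to the kernel of a surjection $A_R^n\to M$ shows that finite presentation descends.
\end{proof}

\begin{lemma}\label{lem:open}
Each $\HC_{h,S}$ is an open substack of $\HC$, and these substacks cover $\HC$.
\end{lemma}
\begin{proof}
Let $M$ be a family over $R$. By Corollary~\ref{cor:locconst}, the locus where it has character $h$ is open and closed.

Let $M'$ be the quotient of $M$ by the submodule generated by the types in $S$. Its formation commutes with base change. Choose a finite set $S'$ in which $M$ is generated. A base change of $M'$ vanishes if and only if the same base change of the finite $R$-module $\bigoplus_{\sigma\in S'}M'_\sigma$ vanishes. This condition is represented by the complement of the support of that module, which is open. The existence of $S'$ also proves the second assertion.
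\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $h$ and $S$. Put $d=h|_S$ and $G=\prod_{\sigma\in S}\GL_{d(\sigma)}$. Apply Theorem~\ref{thm:B} to the admissible module $I$ over $\Rep_{S,d}$. It gives a scheme $Q=\Quot_{I,h}$ that is projective over $\Rep_{S,d}$.

If $M$ is a point of $Q$ and $\sigma\in S$, then the map from the base change of $I_\sigma$ to $M_\sigma$ is a surjection of locally free modules of the same rank. It is therefore bijective. By Lemma~\ref{lem:frame} and Remark~\ref{rem:fp}, the scheme $Q$ represents the families in $\HC_{h,S}$ equipped with bases of the $M_\sigma$ for $\sigma\in S$. So $Q\to\HC_{h,S}$ is a $G$-torsor, and $\HC_{h,S}\cong[Q/G]$.

It now follows from Lemmas~\ref{lem:stack} and~\ref{lem:open} that $\HC$ is algebraic and locally of finite type over $\Lambda$. Each $[Q/G]$ has affine diagonal, since $Q$ is separated and $G$ is affine. Finally, $\HC$ is the disjoint union over $h$ of the directed unions $\bigcup_S\HC_{h,S}$. Hence it has affine diagonal too.
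\end{proof}

\begin{corollary}\label{cor:alg}
Every family over $R$ is the base change of a family over a finitely generated $\Lambda$-subalgebra of $R$. For $\Lambda=\mathbb C$ this applies to families over convergent power series rings and, by Theorem~\ref{thm:gaga}, to formal deformations.
\end{corollary}
\begin{proof}
A stack locally of finite type over the noetherian ring $\Lambda$ is locally of finite presentation. It therefore commutes with filtered colimits of $\Lambda$-algebras.
\end{proof}

We also obtain a persistence theorem for multiplicities.

\begin{corollary}\label{cor:pers}
For every $h$ and every finite $S$, there is a finite set $D\supseteq S$ with the following property. If a module over a field is generated in $S$ and its multiplicities agree with $h$ on $D$, then all its multiplicities are bounded above by $h$.
\end{corollary}
\begin{proof}
Choose $D\supseteq S$ as in Proposition~\ref{prop:finite} for $E=I$. By Lemma~\ref{lem:frame}, such a module is a quotient of a fiber of $I$, so it defines a point of $Y_D$. It is a quotient of the fiber of $N^D$ at that point. The character of this fiber then agrees with $h$ on $D$, and hence equals $h$.
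\end{proof}

\section{Simple modules}\label{sec:simple}
Fix $h$ and a type $\sigma$ with $m=h(\sigma)>0$, and write $B_\sigma=B_{\{\sigma\}}$. Let $\HC^{\mathrm s}_{h,\sigma}\subseteq\HC_{h,\{\sigma\}}$ be the open substack on which the map
\[B_\sigma\otimes_\Lambda R\longrightarrow\End_R(M_\sigma)\]
is surjective. We show that it has the properties claimed in Theorem~\ref{thm:C}. The first assertion of the next lemma is the argument of \cite{LM}.

\begin{lemma}\label{lem:simple}
Let $M$ be an admissible module of character $h$ over an algebraically closed field $L$. If $M$ is simple, then it lies in $\HC^{\mathrm s}_{h,\sigma}$. If $M$ lies in $\HC^{\mathrm s}_{h,\sigma}$, then it is simple if and only if, for every $\tau$, the map
\[\textstyle r_\tau\colon M_\tau\longrightarrow\prod_{f\in\Hom(P_\sigma,P_\tau)}M_\sigma,\qquad\varphi\longmapsto(\varphi\circ f)_f,\]
is injective.
\end{lemma}
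\begin{proof}
Let $M$ be simple. Any non-zero $\varphi\colon P_{\sigma,L}\to M$ is surjective, so $M$ is generated in $\{\sigma\}$. Since $P_{\sigma,L}$ is projective, every element of $M_\sigma$ has the form $\varphi\circ b$ with $b\in B_\sigma\otimes_\Lambda L$. Thus $M_\sigma$ is a simple module over this algebra, and Burnside's theorem gives the first assertion.

Now let $M$ lie in $\HC^{\mathrm s}_{h,\sigma}$. A submodule with non-zero $\sigma$-component contains all of $M_\sigma$, so it equals $M$. The $\sigma$-component of the image of $\varphi\in M_\tau$ is spanned by the elements $\varphi\circ f$. Therefore $\varphi$ is surjective if and only if $r_\tau(\varphi)\ne0$. Every non-zero submodule contains the image of a non-zero $\varphi$ for some $\tau$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Rep^{\mathrm s}\subseteq\Rep_{\{\sigma\},m}$ be the open subscheme on which $B_\sigma$ generates the matrix algebra. We have $\HC^{\mathrm s}_{h,\sigma}=[Q^{\mathrm s}/\GL_m]$, where $Q^{\mathrm s}\to\Rep^{\mathrm s}$ is the restriction of the projective morphism constructed in Section~\ref{sec:main}.

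By theorems of Artin and Procesi \cite{Art,Pro}, the scheme of $r$-tuples of $m\times m$ matrices that generate the matrix algebra is a $\PGL_m$-torsor over a quasi-affine $k$-scheme of finite type. A choice of generators of $B_\sigma$ exhibits $\Rep^{\mathrm s}$ as an invariant closed subscheme of the base change of this scheme to $\Lambda$. Hence $\Rep^{\mathrm s}$ is a $\PGL_m$-torsor over a quasi-affine $\Lambda$-scheme $X_0$ of finite type.

Scalars are automorphisms of every module, so the center of $\GL_m$ acts trivially on $Q^{\mathrm s}$. Let $D$ be as in Remark~\ref{rem:fp}, and put $w=\sum_{\tau\in D}h(\tau)$. The line bundle
\[\textstyle\bigl(\bigotimes_{\tau\in D}\det M_\tau\bigr)^{\otimes m}\otimes(\det M_\sigma)^{\otimes-w}\]
is ample relative to $\Rep^{\mathrm s}$. Scalars act trivially on it, so it is $\PGL_m$-linearized. By descent of polarized schemes \cite[Proposition~7.1]{MFK}, the quotient $X=Q^{\mathrm s}/\PGL_m$ is a scheme that is projective over $X_0$. Thus $X$ is quasi-projective, and $[Q^{\mathrm s}/\GL_m]\to X$ is a $\mathbb G_m$-gerbe.

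For each $\tau$, injectivity of $r_\tau$ is an open condition on $Q^{\mathrm s}$ that is invariant under $\PGL_m$. The set $\Irr(K)$ is countable, so Lemma~\ref{lem:simple} finishes the proof.
\end{proof}

\begin{corollary}
Let $(A,K)$ be a pair over $\Lambda=k=\overline{\mathbb Q}$. Let $M$ be a simple admissible module over $\mathbb C$, and put $e=\dim_{\mathbb C}\Ext^1(M,M)$. Then $e$ is finite, and $M$ is defined over a subfield of $\mathbb C$ of transcendence degree at most $e$. In particular, rigid simple modules are defined over $\overline{\mathbb Q}$.
\end{corollary}
\begin{proof}
First-order deformations of $M$ are the same as self-extensions of $M$. So $e$ is the dimension of the tangent space of $X_{\mathbb C}$ at $M$, and it is finite.

Let $x\in X$ be the image of this point. The transcendence degree of $\kappa(x)$ is the dimension of the closure of $x$. After base change to $\mathbb C$ this closure is an irreducible subvariety through $M$, so its dimension is at most $e$. The gerbe has an object over the algebraic closure of $\kappa(x)$ in $\mathbb C$, and this object becomes isomorphic to $M$ over $\mathbb C$.
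\end{proof}

\begin{example}
Let $G$ be a connected complex reductive group with an involution $\theta$, and let $K=G^\theta$. Regard $U(\g)$ as an algebra over its center $\Lambda=Z(\g)$, filtered by the submodules $\Lambda\cdot F_iU(\g)$. A module over $R$ is then a $(\g,K)$-module with infinitesimal character $\Lambda\to R$.

By a theorem of Harish-Chandra, the multiplicity spaces of a finitely generated $(\g,K)$-module are finite over $Z(\g)$ \cite[Theorem~3.4.1]{Wal}. Hence $E=\bigoplus_{\sigma\in S}P_\sigma^{\oplus h(\sigma)}$ is admissible over $\Lambda$. Theorem~\ref{thm:B} shows that all modules of character $h$ that are generated in $S$ and have an infinitesimal character occur in a single family, whose base is projective over $\Spec Z(\g)$. In particular, their infinitesimal characters form a Zariski closed set.
\end{example}

\begin{example}\label{ex:sl2}
Let $\g=\mathfrak{sl}_2$ with standard basis $\mathsf e,\mathsf f,\mathsf h$. Let $K$ be the diagonal torus of $\PGL_2$, and let $h=1$. A module of character $h$ has a basis $(v_n)_{n\in\mathbb Z}$ with
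\[\mathsf hv_n=2nv_n,\qquad\mathsf ev_n=a_nv_{n+1},\qquad\mathsf fv_{n+1}=b_nv_n.\]
The relation $[\mathsf e,\mathsf f]=\mathsf h$ says that $a_nb_n=c-n(n+1)$ for a constant $c$.

The module is generated by $v_0$ if and only if $a_n$ is a unit for all $n\ge0$ and $b_n$ is a unit for all $n<0$. These units can be normalized to $1$. So for the trivial type $\sigma$, the scheme $X$ of Theorem~\ref{thm:C} is the affine line with coordinate $c$. The simple modules form the complement of the infinite set $\{n(n+1):n\in\mathbb Z\}$, which is not constructible.

For $c=n(n+1)$ with $n\ge0$, we may take $a_n=b_n=0$. The resulting module is finitely generated, but it is not generated by the $v_i$ with $|i|\le n$. Thus no single $\HC_{h,S}$ contains all modules of character $h$, and the union of these open substacks is not quasi-compact.
\end{example}

\end{document}
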